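# Periodic Darboux q-chains of arbitrary period and shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynnikov and Smirnov obtained an $r$-parameter family of bounded periodic Darboux $q$-chains of even period $r$ and shift $s=r/2$. We treat all $r$ and $s$. Bounded chains exist exactly when $0<s<r$, and we give a formula for all of them. They form a disjoint union of cells, one for each face of positive dimension of a hypersimplex. On each cell we find the spectrum and prove completeness of the eigenfunctions. Unbounded chains exist exactly when $s\ne r/2$. No chain, bounded or not, has continuous spectrum.

## 1. Results

Fix $0<q<1$, integers $r\ge1$ and $s$, and positive numbers $\alpha_j=\alpha_{j+r}$. Let $(Tf)(n)=f(n+1)$, and let $^+$ denote the transpose. A *chain* is a sequence of difference operators $A_j=a_j+b_jT$ on $\mathbb Z$, with real $a_j(n)\neq0$ and $b_j(n)>0$, such that
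$$L_j=A_jA_j^+-\alpha_j=qA_{j-1}^+A_{j-1},\qquad L_{j+r}=T^{-s}L_jT^s\qquad(j\in\mathbb Z).\tag{1}$$
It is *bounded* if one, and hence every, $L_j$ is bounded on $\ell^2(\mathbb Z)$.

### Previous work

Atakishiyev, Frank and Wolf [AFW] found a bounded chain with $r=2$, $s=1$. The best general result I know is the theorem of Dynnikov and Smirnov [DS], developed in detail by Smirnov [S]. It states that for **even $r$ and $s=r/2$** there is an $r$-parameter family of bounded chains, whose eigenfunctions are given by the Darboux scheme and are complete. These papers give explicit coefficients for $r=2$.

For the unbounded $q$-oscillator ($r=1$), Novikov and Taimanov conjectured continuous spectrum above the accumulation point of the Darboux eigenvalues; see [NT], [ND, §3] and [DS]. In that case the coefficients are elementary, and related matrices have been analysed using $q$-special functions [CK, IŠ]. I therefore claim no priority for $r=1$.

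### Notation

The off-diagonal entries of (1) give $\operatorname{sgn}a_j(n)=\varepsilon(n-j)$, where $\varepsilon(n+r-s)=\varepsilon(n)$. Any such sign sequence can be changed into any other by $A_j\mapsto D_jA_jD_{j+1}$, with diagonal sign matrices $D_j$. **We normalise $a_j(n)<0$.** Put
$$Q=q^r,\qquad E_j=\sum_{l\ge1}q^l\alpha_{j-l},\qquad z_j=\frac{q^j}{E_j+\alpha_j}=\Big(\sum_{i\le j}q^{-i}\alpha_i\Big)^{-1}.$$
Then $E_{j+1}=q(E_j+\alpha_j)$, the sequence $z_j$ is strictly decreasing, and $z_{j+r}=Qz_j$.

A *type* is a partition $\mathbb Z=I\sqcup I_0\sqcup I_1$ into $r$-periodic sets. Let these sets consist of $\nu,r_0,r_1$ residue classes respectively. The type is *admissible* if
$$r_0<s,\qquad r_1<r-s.$$
A *weight* is a positive sequence $(m_i)_{i\in I}$ satisfying $m_{i+r}=\gamma z_i^{-2s}m_i$ for some constant $\gamma>0$. In logarithmic coordinates, weights modulo a common factor form $\mathbb R^\nu$. Given a type and a weight, define
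$$g_j(z)=\frac z{z_j}\Big(\frac z{z_j}-1\Big)^{\epsilon_j},\qquad 
\rho_j=\sum_{i\in I,\ i<j}\frac{m_i}{g_{i+1}(z_i)\cdots g_{j-1}(z_i)}\,\delta_{z_i},\tag{2}$$
where $\epsilon_j=-1$ for $j\in I_1$ and $\epsilon_j=1$ otherwise.

For a positive measure $\rho$ with infinite support and finite moments $\mu_k=\int z^kd\rho$, $k\in\mathbb Z$, put
$$h[\rho](n)=\inf_{p\in\mathbb R[z],\ p(0)=1}\int z^{2n}p(z)^2\,d\rho
=\lim_{N\to\infty}\frac{\det(\mu_{2n+k+l})_{k,l=0}^N}{\det(\mu_{2n+k+l})_{k,l=1}^N}.$$
The second equality is Gram's formula for a distance.

### New results

**Theorem 1.** *Bounded chains exist if and only if $0<s<r$. More precisely:*

**(a)** *With $h_j=h[\rho_j]$, the formulas*
$$a_j(n)^2=(E_j+\alpha_j)\frac{h_{j+1}(n)}{h_j(n)},\qquad 
b_j(n)^2=(E_j+\alpha_j)\frac{z_j^2\,h_j(n)}{h_{j+1}(n+1)}\tag{3}$$
*give a bijection from pairs (admissible type, weight modulo a common factor) onto the set of all bounded chains.*

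**(b)** *For such a chain, $E_j-L_j$ is positive and of trace class, and $\|L_j\|=E_j$. The eigenvalues of $L_j$ are simple and are exactly*
$$\lambda_{j,k}=\sum_{l=1}^kq^l\alpha_{j-l},\qquad k\ge0,\quad j-k-1\in I.$$
*The corresponding eigenvectors are $A_{j-1}^+\cdots A_{j-k}^+\psi$, where $0\ne\psi\in\ker A_{j-k-1}$. They form an orthogonal basis of $\ell^2(\mathbb Z)$.*

**(c)** *In the operator norm topology, the chains of a given admissible type form a connected component of the space of bounded chains. Formula (3) is a homeomorphism from $\mathbb R^\nu$ onto this component.*

**Theorem 2.** **(a)** *Unbounded chains exist if and only if $s\neq r/2$.*

**(b)** *For every chain, every self-adjoint extension in $\ell^2(\mathbb Z)$ of $L_j$, defined initially on finitely supported sequences, has essential spectrum $\{E_j\}$. In particular, it has an orthonormal basis of eigenvectors.*

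The type $I=\mathbb Z$ extends the Dynnikov–Smirnov theorem to all $0<s<r$, including odd periods, and parametrises the family globally. The other types occur for every $r\ge3$ and have whole progressions of Darboux eigenvalues missing.

Admissible types correspond to the faces of positive dimension of the hypersimplex $\{p\in[0,1]^r:\sum p_i=s\}$: set $p_i=1$ on $I_0$ and $p_i=0$ on $I_1$. For $r=4$, $s=2$, the components are one $\mathbb R^4$, eight copies of $\mathbb R^3$ and twelve copies of $\mathbb R^2$. Only the first has the spectrum described in [DS].

The regime $q>1$, $\alpha_j<0$ reduces to ours. If $(Uf)(n)=f(-n)$, then $A_j'=UA_{-j}^+U$ satisfies (1) with parameters $q^{-1}$ and $-\alpha_{1-j}/q$, and the same $r,s$. We do not classify unbounded chains or study the limit $q\to1$.

The link between Darboux steps, Christoffel transforms and self-similar measures is known for orthogonal polynomials on a half-line [SVZ]. Our scalar spectral measure is the one used in singular Weyl theory [ET]. The main additional step is Proposition 4, which recovers a matrix on the whole line from an indeterminate moment problem.

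## 2. Preliminaries

### 2.1. A normal form

We use the commutation theorem [D]. For a closed densely defined operator $B$, the polar decomposition gives a unitary equivalence between $B^*B$ and $BB^*$ on the orthogonal complements of their kernels. Moreover, $f(B^*B)B^*\subset B^*f(BB^*)$ for bounded Borel functions $f$.

**Lemma 3.** *Every chain satisfies $A_{j+r}=T^{-s}A_jT^s$.*

*Proof.* Write $A_j=a+bT$ and $T^sA_{j+r}T^{-s}=a'+b'T$. These operators have the same products $AA^+$ and $A^+A$. The off-diagonal entries give $a'=ca$ and $b'=b/c$ for a constant $c>0$. If $c\ne1$, the diagonal entries give $b(n)^2=c^2a(n)^2=b(n-1)^2$. Then $L_j$ has constant coefficients, and its spectrum is a bounded interval of positive length. Each step of (1) multiplies the Lebesgue measure of the spectrum by $q$, which contradicts periodicity. ∎

Set
$$J_j=q^{-j}(E_j-L_j),\qquad B_j=(E_j+\alpha_j)^{-1/2}A_j=-\sqrt{x_j}+\sqrt{y_j}\,T.$$
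The chain equations are equivalent to
$$B_jB_j^+=1-z_jJ_j,\qquad B_j^+B_j=1-z_jJ_{j+1},\qquad B_{j+r}=T^{-s}B_jT^s.\tag{4}$$
In particular,
$$B_j^+J_j=J_{j+1}B_j^+,\qquad J_{j+r}=Q^{-1}T^{-s}J_jT^s.\tag{5}$$
Write $d_{j,n}=J_j(n,n)$ and $e_{j,n}=J_j(n,n+1)>0$. The entries of (4) read
$$\begin{aligned}x_j(n)+y_j(n)&=1-z_jd_{j,n},& x_j(n+1)y_j(n)&=z_j^2e_{j,n}^2,\\
x_j(n+1)+y_j(n)&=1-z_jd_{j+1,n+1},& x_j(n)y_j(n)&=z_j^2e_{j+1,n}^2.\end{aligned}\tag{6}$$
By the right column, there are positive numbers $w_{j,n}$, unique up to a common factor, with
$$e_{j,n}=\frac{w_{j,n+1}}{w_{j,n}},\qquad x_j(n)=\frac{w_{j,n}^2}{w_{j+1,n}^2},\qquad y_j(n)=\frac{z_j^2w_{j+1,n+1}^2}{w_{j,n}^2}.\tag{7}$$
A sequence $\psi_n=w_{j,n}z^nF_n$ solves $zJ_j\psi=\psi$ exactly when
$$F_{n-1}=(1-zd_{j,n})F_n-z^2e_{j,n}^2F_{n+1}.\tag{8}$$
Also, (7) gives
$$\frac z{z_j}(B_j^+\psi)_n=w_{j+1,n}z^n\Big(F_{n-1}-x_j(n)\frac z{z_j}F_n\Big).\tag{9}$$
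By (5), if $F$ solves (8), then the bracket in (9) solves (8) with $j+1$ in place of $j$.

### 2.2. Geometric sets

A *$Q$-set of rank $\nu\ge1$* is a union $Z$ of $\nu$ disjoint progressions $\{c_iQ^{-k}:k\ge0\}$, where the $c_i$ are nonzero reals of the same sign. A positive function $\rho$ on $Z$, also viewed as a measure, has *order $\sigma$* if, for some $c>0$,
$$\rho(Q\zeta)/\rho(\zeta)=c|\zeta|^{2\sigma}\big(1+O(|\zeta|^{-1})\big)\qquad(|\zeta|\to\infty).$$
The errors are summable along each progression. Hence, for some real $\beta$,
$$\rho(\zeta)\asymp\exp(-\sigma u^2/\ell+\beta u),\qquad u=\log|\zeta|,\quad\ell=\log(1/Q).\tag{10}$$
If $\sigma>0$, all moments of $\rho$ are finite.

Put $W(z)=\prod_{\zeta\in Z}(1-z/\zeta)$. Since $W(z)=W(Qz)\prod_i(1-z/c_i)$, the function
$$\omega(\zeta)=(\zeta W'(\zeta))^{-2}$$
has order $\nu$.

We need one elementary estimate. Let $F(z)=\prod(1-z/\eta)$ have positive zeros, with boundedly many in each interval $[R,2R]$. If $|\log(R/\eta)|\ge\delta>0$ for all zeros $\eta$, then
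$$\frac{|F(R)|}{F(-R)}=\prod_\eta\tanh\frac{|\log(R/\eta)|}2\ge c>0,\tag{11}$$
with $c$ independent of $R$.

Call a circle $|z|=R$ *intermediate* if $R$ is the geometric mean of the moduli of two consecutive points of $Z$. On these circles, (11) gives
$$|W(z)|\ge c\prod_{\zeta\in Z}(1+R/|\zeta|).\tag{12}$$

## 3. An inverse problem for compact Jacobi matrices

Let $J\ge0$ be a trace class Jacobi matrix on $\ell^2(\mathbb Z)$, with off-diagonal entries $e_n=w_{n+1}/w_n$, where $w_n>0$. Let $J_{>n}$ and $J_{<n}$ be its compressions to half-lines. Define
$$W(z)=\det(1-zJ),\quad F_n^+(z)=\det(1-zJ_{>n}),\quad F_n^-(z)=\det(1-zJ_{<n}),$$
$$\psi_n^\pm(z)=(w_nz^n)^{\pm1}F_n^\pm(z).$$
Expanding the determinants shows that $zJ\psi^\pm=\psi^\pm$.

As $n\to\pm\infty$, we have $e_n\to0$ and $F_n^\pm\to1$ locally uniformly. Thus $\psi^\pm(z)$ is square summable at $\pm\infty$ for $z\neq0$. Such a solution is unique up to a factor, because the Wronskian of two of them is constant and tends to zero. The same argument shows that the eigenvalues of any bounded Jacobi matrix are simple.

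Cramer's rule for finite sections gives, in the limit,
$$(1-zJ)^{-1}(m,n)=\psi_m^-(z)\psi_n^+(z)/W(z)\qquad(m\le n).$$
Let $\zeta$ be a zero of $W$, and let $\phi$ be a real unit eigenvector with eigenvalue $1/\zeta$. Taking residues gives
$$\phi(m)\phi(n)=-\frac{\psi_m^-(\zeta)\psi_n^+(\zeta)}{\zeta W'(\zeta)}\qquad(m\le n).$$
So both $\psi^\pm(\zeta)$ are nonzero multiples of $\phi$. The numbers $\rho^\pm(\zeta)=\|\psi^\pm(\zeta)\|_{\ell^2}^{-2}$ satisfy
$$\rho^+\rho^-=\omega,\qquad\rho^+(\zeta)\psi_n^+(\zeta)=-\frac{\psi_n^-(\zeta)}{\zeta W'(\zeta)}.\tag{13}$$
If $P$ is the orthogonal projection onto $(\ker J)^\perp$, the spectral theorem gives
$$\langle\psi_m^+,\psi_n^+\rangle_{L^2(\rho^+)}=P(m,n).\tag{14}$$

**Proposition 4.** *Suppose that the zeros of $W$ form a $Q$-set of rank $\nu$, and that $\rho^+$ has order $\sigma$. Then $0<\sigma<\nu$, $\ker J=0$, and*
$$h[\rho^+](n)=w_n^{-2},\qquad h[\rho^-](-n)=w_n^2.$$

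*Proof.* Norms and inner products are those of $L^2(\rho^+)$. Fix $n$ and write $F=F_n^+$.

*Step 1: $\sigma>0$.* Let $\zeta_1<\zeta_2<\cdots$ be the zeros of $W$, and let $\eta_1\le\eta_2\le\cdots$ be those of $F_n^+F_n^-$. The min–max principle gives $\zeta_k\le\eta_k\le\zeta_{k+1}$. Each of $F_n^\pm$ has infinitely many zeros, since a half-line Jacobi matrix has infinite rank. In particular, $F(-R)$ grows faster than every power of $R$.

Choose $\kappa>1$ with $\zeta_{k+1}>\kappa^2\zeta_k$ for all $k$. Call $k$ *good* if $F$ has no zero in $(\zeta_k/\kappa,\kappa\zeta_k)$. There are infinitely many good $k$. Otherwise $F$ would have at least $k-O(1)$ zeros below $\zeta_{k+1}$, while $F_n^+F_n^-$ has at most $k$ there. This would leave only finitely many zeros for $F_n^-$.

For good $k$, (11) and (14) give
$$\rho^+(\zeta_k)\zeta_k^{2n}F(-\zeta_k)^2\le C\|z^nF\|^2\le Cw_n^{-2}.\tag{15}$$
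By (10) and the growth of $F(-R)$, this forces $\sigma>0$. We may therefore define $H_n$ as the closed span of $\{z^m:m\ge n\}$ in $L^2(\rho^+)$.

*Step 2: $\psi_n^+\in H_n$.* Write $F(z)=\sum(-1)^lc_lz^l$, and let $S_N$ be its Taylor polynomial of degree $N$. The $c_l$ are elementary symmetric functions of positive numbers, so they are log-concave by Newton's inequalities. For $z>0$, the sequence $c_lz^l$ is therefore nondecreasing up to $l=N$ or nonincreasing from $l=N$ on. The alternating series estimate, applied to $S_N$ or to the tail respectively, gives
$$|S_N(z)|\le|F(z)|+c_Nz^N.\tag{16}$$

For each large good $k$, choose an integer $N=N_k$ such that the maximum point of $-\sigma u^2/\ell+(\beta+2n+2N)u$ is within $\ell/\sigma$ of $\log\zeta_k$. Then $N_k\to\infty$. The points $\log\zeta_l$ are uniformly separated, so (10) yields
$$\|z^{n+N}\|^2\le C\rho^+(\zeta_k)\zeta_k^{2n+2N},$$
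with $C$ independent of $k$. Since $c_N\zeta_k^N\le F(-\zeta_k)$, (15) and (16) show that $z^nS_{N_k}$ is bounded in $H_n$. It converges to $z^nF$ at every atom, hence weakly. Thus $\psi_n^+\in H_n$.

*Step 3: $\psi_n^+\perp H_{n+1}$.* Interlacing gives $F_n^+(-R)F_n^-(-R)\le W(-R)$. By (12), $|F_n^-/W|\le C/F(-R)$ on intermediate circles, and this decays faster than every power. Using (13) and the residue theorem,
$$\langle z^m,\psi_n^+\rangle=-\sum_\zeta\frac{\zeta^{m-1}\psi_n^-(\zeta)}{W'(\zeta)}
=\operatorname*{Res}_{z=0}\frac{z^{m-n-1}F_n^-(z)}{w_nW(z)}
=\begin{cases}0,&m>n,\\ 1/w_n,&m=n.\end{cases}$$

*Step 4.* By Steps 2 and 3, the functions $\psi_n^+$ are mutually orthogonal. By (14), $P$ is diagonal. It is nonzero and commutes with $J$, and all $e_n\neq0$, so $P=1$. Thus $\ker J=0$, and $\psi_n^+$ is a unit vector spanning $H_n\ominus H_{n+1}$. Consequently
$$h[\rho^+](n)=\operatorname{dist}(z^n,H_{n+1})^2=\langle z^n,\psi_n^+\rangle^2=w_n^{-2}.$$
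Finally, $\rho^-=\omega/\rho^+$ has order $\nu-\sigma$. Reflecting the lattice interchanges $\rho^\pm$ and replaces $w_n$ by $1/w_{-n}$. Applying the above to the reflected matrix gives $\nu-\sigma>0$ and the second formula. ∎

## 4. From bounded chains to weights

Consider a bounded chain, and put $I=\{j:\ker B_j\ne0\}$. This set is $r$-periodic.

**The spectrum.** By (4), $J_j\le1/z_{j-1}<1/z_j$, so $B_jB_j^+$ is invertible. By commutation, $\operatorname{spec}J_{j+1}$ equals $\operatorname{spec}J_j$, with the point $1/z_j$ added exactly when $j\in I$.

The minimum of the spectrum is therefore independent of $j$. By (5) it is zero. Since $1/z_i\to0$ as $i\to-\infty$, every positive spectral point was added at some step. Hence
$$\operatorname{spec}J_j=\{0\}\cup\{1/\zeta:\zeta\in Z_j\},\qquad Z_j=\{z_i:i\in I,\ i<j\}.\tag{17}$$
The eigenvalues are simple, so $J_j\ge0$ is of trace class. As $J_j\ne0$, the set $I$ is nonempty, and $Z_j$ is a $Q$-set.

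**The type.** By (6),
$$x_j(n+1)-x_j(n)=z_j(d_{j,n}-d_{j+1,n+1}),\tag{18}$$
which is summable in $n$. Thus the limits $x_j(\pm\infty)$ exist. They belong to $\{0,1\}$, because $x_j+y_j\to1$ and $x_jy_j\to0$.

Consider the pair $(x_j(-\infty),x_j(+\infty))$. Solving the first order equations shows that $\ker B_j\ne0$ exactly for the pair $(1,0)$. The pair $(0,1)$ would give $\ker B_j^+\neq0$, which is impossible. Let $I_0$ and $I_1$ be the sets of $j$ with pairs $(0,0)$ and $(1,1)$ respectively. This defines a type.

**The weight.** Define $\psi_j^+$ and $\rho_j^+$ as in §3, using the numbers $w_{j,n}$ of (7). The solution $B_j^+\psi_j^+$ is square summable at $+\infty$, so it is a multiple of $\psi_{j+1}^+$. Letting $n\to+\infty$ in (9) identifies the factor:
$$(z/z_j)B_j^+\psi_j^+(z)=\big(1-x_j(+\infty)z/z_j\big)\psi_{j+1}^+(z).$$
For $\zeta\in Z_j$, (4) gives $\|B_j^+\psi_j^+(\zeta)\|^2=(1-z_j/\zeta)\|\psi_j^+(\zeta)\|^2$. Therefore $\rho_j^+=g_j\rho_{j+1}^+$. This holds as an identity of measures, since $g_j(z_j)=0$ for $j\in I$.

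By periodicity, $w_{j+r,n+s}=cQ^{-n}w_{j,n}$, with $c$ independent of $j$ and $n$. Hence $\psi^+_{j+r,n+s}(Qz)=cQ^sz^s\psi^+_{j,n}(z)$. So the measures $\rho_j=\rho_j^+$ satisfy, for some $\gamma>0$,
$$\rho_j=g_j\rho_{j+1},\qquad\rho_{j+r}(Q\zeta)=\gamma\zeta^{-2s}\rho_j(\zeta).\tag{19}$$
For measures with atoms exactly at the points of $Z_j$, (19) says precisely that $m_i=\rho_{i+1}(z_i)$ is a weight and that (2) holds.

**Admissibility.** For large $\zeta\in Z_j$, (19) gives
$$\rho_j(Q\zeta)=\gamma\zeta^{-2s}(g_j\cdots g_{j+r-1})(Q\zeta)\,\rho_j(\zeta).\tag{20}$$
At infinity, $g_j$ tends to $1$ if $j\in I_1$ and grows quadratically otherwise. So $\rho_j$ has order
$$\sigma=r-r_1-s,\qquad\text{and}\qquad\nu-\sigma=s-r_0.\tag{21}$$
Proposition 4 now shows that the type is admissible, that $\ker J_j=0$, and that $w_{j,n}^{-2}=h_j(n)$. Substitution into (7) gives (3).

Thus every bounded chain determines an admissible type and a weight modulo a factor, and is recovered from them by (3).

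For this type, Theorem 1(b) follows from (17), from $\ker J_j=0$, and from the identity $E_j-q^j/z_{j-k-1}=\lambda_{j,k}$. The eigenvectors have the stated form by (5) and the injectivity of the $B_i^+$.

## 5. From measures to chains

### 5.1. A general construction

Call a positive measure $\rho$ on $\mathbb R\setminus\{0\}$ *regular* if $\int|z|^md\rho<\infty$ for all $m\in\mathbb Z$ and, for each $n\in\mathbb Z$,
$$|p(\xi)|\le C_ne^{\sqrt{|\xi|}}\,\|z^np\|_{L^2(\rho)}\qquad(p\in\mathbb R[z],\ \xi\in\mathbb C).\tag{22}$$

**Lemma 5.** *Suppose that $\rho$ has all these moments, and that its restriction to some $Q$-set $Z$ of rank $\nu$ has order $\sigma<\nu$. Then $\rho$ is regular.*

*Proof.* By (12), integration over intermediate circles gives the interpolation formula
$$p(\xi)=\sum_{\zeta\in Z}\frac{p(\zeta)W(\xi)}{W'(\zeta)(\xi-\zeta)}.$$
The Cauchy–Schwarz inequality then gives
$$|p(\xi)|\le\prod_{\zeta\in Z}\Big(1+\Big|\frac\xi\zeta\Big|\Big)\,\|z^np\|\,\Big(\sum_{\zeta\in Z}\zeta^{-2n}\frac{\omega(\zeta)}{\rho(\zeta)}\Big)^{1/2}.$$
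The sum converges because $\omega/\rho$ has positive order. The product is $\exp O(\log^2(2+|\xi|))$. ∎

Let $\rho$ be regular, let $h=h[\rho]$, and let $H_n$ be the closed span of $\{z^m:m\ge n\}$ in $L^2(\rho)$. By (22), $h(n)>0$. Hence $H_n\ominus H_{n+1}$ is spanned by a unit vector
$$\varphi_n\in h(n)^{-1/2}z^n+H_{n+1}.$$
Multiplication by $1/z$ maps $H_n$ boundedly into $H_{n-1}$: use (22) on $|z|\le1$, and $|1/z|\le1$ elsewhere. Also $z^{-1}\varphi_n\perp H_{n+2}$. So this multiplication acts on the $\varphi_n$ by a symmetric tridiagonal matrix $J[\rho]$, with off-diagonal entries $\sqrt{h(n)/h(n+1)}$.

**Lemma 6.** *Let $a>0$, and suppose that $\rho$ and $\rho'=(1-a/z)\rho$ are regular. Put $h'=h[\rho']$ and $K=u-vT$, where*
$$u(n)=\sqrt{h'(n)/h(n)},\qquad v(n)=a\sqrt{h(n)/h'(n+1)}.$$
*Then $KK^+=1-aJ[\rho]$ and $K^+K=1-aJ[\rho']$.*

*Proof.* Primes refer to $\rho'$. The identity map on functions is bounded from $H_n$ to $H_n'$. The product
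$$\langle\varphi_n,z^m\rangle'=\langle\varphi_n,z^m-az^{m-1}\rangle$$
vanishes for $m\ge n+2$ and equals $-a\sqrt{h(n)}$ for $m=n+1$. Comparing also the coefficients of $z^n$, we obtain $\varphi_n=u(n)\varphi_n'-v(n)\varphi'_{n+1}$ in $L^2(\rho')$.

Taking Gram matrices gives the first identity. Multiplying by $1/z$ gives $J[\rho]K=KJ[\rho']$. Hence $K(K^+K-1+aJ[\rho'])=0$. The bracket is a band matrix, and $K$ is injective on finitely supported sequences, so the bracket vanishes. ∎

**Lemma 7.** *If regular atomic measures $\rho_j$ satisfy (19), then (3) defines a chain with $J_j=J[\rho_j]$.*

*Proof.* For $j\in I_1$, we have $\rho_{j+1}=(1-z_j/z)\rho_j$. Apply Lemma 6 and put $B_j=-K$.

For $j\notin I_1$, apply Lemma 6 to $\rho=(z/z_j)^2\rho_{j+1}$ and $\rho'=\rho_j$, with $a=z_j$. Here $h(n)=z_j^{-2}h_{j+1}(n+1)$ and $J[\rho]=TJ[\rho_{j+1}]T^{-1}$. Put $B_j=K^+T=-v(n-1)+u(n)T$.

In both cases the first two equations of (4) hold, with
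$$x_j(n)=h_{j+1}(n)/h_j(n),\qquad y_j(n)=z_j^2h_j(n)/h_{j+1}(n+1).$$
The second identity of (19) gives $h_{j+r}(n+s)=\gamma Q^{2n+2s}h_j(n)$. This proves the last equation of (4). ∎

### 5.2. Completion of the proof of Theorem 1

**Every admissible pair occurs.** Take an admissible type and a weight. The measures (2) satisfy (19). By (21), their order lies in $(0,\nu)$. Lemmas 5 and 7 therefore give a chain. We must check that it is bounded and that §4 returns the given data. Fix $j$ and work in $L^2(\rho_j)$.

By (22), each element of $H_n$ extends canonically to a function $z^n\Phi(z)$, with $\Phi$ entire and $|\Phi(z)|\le Ce^{\sqrt{|z|}}$. Evaluation at any $z\ne0$ is continuous on $H_n$. An element of $\bigcap H_n$ has an extension vanishing to infinite order at zero, so this intersection is $0$. The union of the $H_n$ is dense, since it contains all polynomials in the bounded variable $1/z$.

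Thus the $\varphi_n$ form an orthonormal basis, and $J_j$ is unitarily equivalent to multiplication by $1/z$. The chain is bounded and, by (17), has the prescribed set $I$.

In (7) we may take $w_{j,n}=h_j(n)^{-1/2}$. Write $\varphi_n(z)=w_{j,n}z^n\Phi_n(z)$, so that $\Phi_n(0)=1$. For each $z\ne0$, the sequence $(\varphi_n(z))$ solves $zJ_j\varphi=\varphi$. It is square summable at $+\infty$ by Bessel's inequality, and it is nonzero because $1\in H_0$. Hence
$$\Phi_n(z)=G(z)F_n^+(z),\qquad G(z)\ne0,$$
with $G$ independent of $n$. Since $F_n^+\to1$ locally uniformly, $G$ is entire and $G(0)=1$.

So $\Phi_0$ and $F_0^+$ have the same zeros, with multiplicities. Each is the product $\prod(1-z/\eta)$ over these zeros; for $\Phi_0$ this is Hadamard's theorem. Thus $G=1$ and $\varphi_n=\psi_{j,n}^+$. Parseval's identity gives $\rho_j^+=\rho_j$. These measures determine the $g_j$, hence $I_1$, and also the $m_i$.

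This proves (a) and (b). An admissible type exists exactly when $0<s<r$, which proves the first assertion of the theorem.

**Topology.** Fix an admissible type. Estimate (10) is locally uniform in the weight. So the moments of $\rho_j$ and of $\rho_j^-=\omega/\rho_j$ depend continuously on the weight. By Proposition 4, both $h_j(n)$ and $1/h_j(n)=h[\rho_j^-](-n)$ are infima of continuous functions. Both are upper semicontinuous, so $h_j(n)$ is continuous. Convergence of weights therefore implies entrywise convergence of chains.

Now suppose that chains of this type converge entrywise to another chain of this type. The entries $d_{j,n}$ are nonnegative, and their sum over $n$ is fixed by (17). Hence they converge in $\ell^1$. So do the $e_{j,n}$, because $2e_{j,n}\le d_{j,n}+d_{j,n+1}$. Thus $J_j$ converges in trace norm. By (18) and (6), $A_j$ converges in operator norm.

The determinants $F_n^+$ and the eigenprojections also converge. Normalise $w_{0,0}=1$, and use $\rho_j(\zeta)=\phi(n)^2/\psi_{j,n}^+(\zeta)^2$ at a site where the limiting unit eigenvector $\phi$ is nonzero. This shows that the weights converge. So (3) is a homeomorphism.

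Finally, the limits $x_j(\pm\infty)\in\{0,1\}$ are locally constant in the norm topology, and they determine the type. This proves (c). ∎

## 6. Proof of Theorem 2

Let $(U_jf)(n)=f(j-n)$. The substitution $A_j\mapsto-U_jA_jU_{j+1}$ replaces $(x_j(n),y_j(n))$ by $(y_j(j-n),x_j(j-n))$, and $L_j$ by $U_jL_jU_j$. It takes chains of shift $s$ to chains of shift $r-s$. We may therefore assume $s\le r/2$.

### 6.1. One end is always compact

**Proposition 8.** *For any chain with $s\le r/2$, the compression of each $J_j$ to $n\ge1$ is compact.*

*Proof.* It suffices to treat $j=0$. Consider solutions of (8) in formal power series $F_n\in1+z\mathbb R[[z]]$. For the ratios $f_n=F_n/F_{n-1}$, the equation becomes
$$1/f_n=1-zd_{0,n}-z^2e_{0,n}^2f_{n+1}.$$
This system has a unique formal solution. It is the usual continued fraction: $f_n$ is the moment generating series of the half-line matrix starting at $n$. So formal solutions $F_{0,n}$ exist and are unique up to a common factor.

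Define successively
$$F_{j+1,n}=F_{j,n-1}-x_j(n)(z/z_j)F_{j,n}.$$
By (9) and (5), $F_{r,n+s}(z)$ and $F_{0,n}(z/Q)$ solve the same recurrence. Hence $F_{r,n+s}(z)=c(z)F_{0,n}(z/Q)$ for a series $c$ with $c(0)=1$. The equation $u(z/Q)=c(z)u(z)$, $u(0)=1$, can be solved coefficient by coefficient, since $Q^{-k}\ne1$ for $k\ge1$. After multiplying all $F_{j,n}$ by $u$, we have $c=1$. Then, for some constants $c_{n,l}$,
$$F_{0,n}(z/Q)=\sum_{l=0}^rc_{n,l}\,z^lF_{0,n+s-r+l}(z).\tag{23}$$

Let $\mathcal M=\mathbb R[z]F_{0,0}+\mathbb R[z]F_{0,1}$. Induction using (8) shows that $F_{0,k}\in\mathcal M$ for $k\le1$, and that $z^{2(k-1)}F_{0,k}\in\mathcal M$ for $k\ge1$. For $n\in\{0,1\}$ and $k=n+s-r+l$, we have
$$2(k-1)\le2(s-r+l)\le l,$$
because $l\le r\le2(r-s)$. So every term on the right of (23) lies in $\mathcal M$.

Therefore the column $Y=(F_{0,0},F_{0,1})$ satisfies $Y(z/Q)=N(z)Y(z)$ for a polynomial matrix $N=\sum_{l=0}^DN_lz^l$. Its coefficients obey
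$$(Q^{-k}-N_0)Y_k=\sum_{l=1}^DN_lY_{k-l}.$$
For large $k$ this gives $|Y_k|\le CQ^k\sum_{l=1}^D|Y_{k-l}|$. Hence $Y$ is entire.

It follows that $f_1=F_{0,1}/F_{0,0}$ converges near zero and is meromorphic in $\mathbb C$. The moments of the half-line matrix grow at most exponentially, so its orthogonality measure $\mu$ has compact support and the matrix is bounded. Since $f_1(z)=\int(1-zt)^{-1}d\mu(t)$ is meromorphic, the support of $\mu$ accumulates only at zero. The spectrum is simple, so the matrix is compact. ∎

### 6.2. Proof of Theorem 2(a)

If $s=r/2$, Proposition 8 applies both to the chain and to its reflection. Both ends of $J_j$ are compact, so the chain is bounded.

Suppose $s<r/2$. Choose an integer $\nu>r-s$, and put $X=\{-Q^{k/\nu}:k\in\mathbb Z\}$. Take all $\epsilon_j=1$, so that $g_j>0$ on $X$. Prescribe positive masses $\rho_0$ at $\nu$ consecutive points of $X$, and extend them to $X$ by (20) with $j=0$ and $\gamma=1$. Define the other measures by $\rho_j=g_j\rho_{j+1}$. Since $g_{j+r}(Qz)=g_j(z)$, (19) and (20) hold on $X$ for all $j$.

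As $\zeta\to0$, we have $\rho_j(Q\zeta)/\rho_j(\zeta)=O(|\zeta|^{r-2s})\to0$. So all moments converge at zero. On the $Q$-set $X\cap(-\infty,-1]$, which has rank $\nu$, the order of $\rho_j$ is $r-s\in(0,\nu)$. Lemmas 5 and 7 give a chain. It satisfies
$$J_0(0,0)=\int z^{-1}\varphi_0^2\,d\rho_0<0.$$
A bounded chain has $J_0\ge0$ by §4, so this chain is unbounded. ∎

### 6.3. Proof of Theorem 2(b)

The real matrix $J_j$ has equal, finite deficiency indices. All its self-adjoint extensions therefore have the same essential spectrum $\Sigma_j$. Proposition 8 gives $0\in\Sigma_j$.

Let $B$ be the closure of $B_j$. Then $BB^*$ and $B^*B$ are nonnegative self-adjoint extensions of $1-z_jJ_j$ and $1-z_jJ_{j+1}$, with kernels of dimension at most one. By commutation, $\Sigma_j=\Sigma$ is independent of $j$. It lies in $(-\infty,1/z_j]$ for every $j$, hence in $(-\infty,0]$. We must show that $\Sigma=\{0\}$.

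Suppose some $J_j$ is not essentially self-adjoint. Its right half is compact, so its left half is in the limit circle case. Self-adjoint extensions of a half-line Jacobi matrix in that case have empty essential spectrum [A]. The two halves are coupled by a finite rank operator, so $\Sigma=\{0\}$.

Now suppose that all $J_j$ are essentially self-adjoint, and use the same letters for their closures. Let $V$ be the space of finitely supported real sequences. Put
$$M=T^sB_{r-1}^+\cdots B_0^+,\qquad\pi(t)=\prod_{i=0}^{r-1}(1-z_it).$$
By (4) and (5), on $V$ we have
$$MJ_0=Q^{-1}J_0M,\qquad M^+M=\pi(J_0).\tag{24}$$
Let $\chi$ be a bounded real Borel function with $\chi(Qt)=\chi(t)$. Commutation gives $\chi(J_{j+1})B_j^+=B_j^+\chi(J_j)$ on $V$, and (5) gives $\chi(J_r)=T^{-s}\chi(J_0)T^s$. Hence $\chi(J_0)M=M\chi(J_0)$ on $V$.

**Claim.** *The operators $\chi(J_0)$ span a finite-dimensional space.*

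Let $t$ act on $V$ as $J_0$. The three-term recurrence makes $V$ a free $\mathbb R[t]$-module with basis $\delta_0,\delta_1$. The operator $\chi(J_0)$ is determined by the linear functional
$$\Lambda_\chi(u\otimes v)=\langle\chi(J_0)u,v\rangle\qquad\text{on }V\otimes_{\mathbb R[t]}V\cong\mathbb R[t]^4.$$
By the first identity in (24), $M\otimes M$ is well defined on this module. It has the form $P(t)S$, where $P$ is a polynomial matrix and $(Sp)(t)=p(t/Q)$. By the second identity,
$$\Lambda_\chi(Mu\otimes Mv)=\langle\chi(J_0)u,M^+Mv\rangle=\Lambda_\chi(\pi(t)\,u\otimes v).$$
So every $\Lambda_\chi$ annihilates the range of $\mathcal D=\pi(t)-P(t)S$. It suffices to show that this range has finite codimension.

The skew polynomial ring $\mathcal R=\mathbb R[t][S]$, with $St=Q^{-1}tS$, is a Noetherian domain. It therefore has a division ring of fractions [GW]. The matrix $\mathcal D$ is injective on $\mathcal R^4$, since it multiplies the term of lowest degree in $S$ by $\pi(t)\neq0$. Hence it is invertible over the division ring. Clearing denominators on the right gives a matrix $\mathcal D'$ over $\mathcal R$ and a nonzero $\Delta\in\mathcal R$ with $\mathcal D\mathcal D'=\Delta\cdot\mathrm{Id}$.

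Write $\Delta=\sum_{k=0}^Nt^k\Delta_k(S)$ with $\Delta_N\ne0$. For all but finitely many $m$ we have $\Delta_N(Q^{-m})\ne0$, and then $\Delta$ sends $t^m$ to a polynomial of degree exactly $m+N$. Thus $\Delta\mathbb R[t]$ has finite codimension in $\mathbb R[t]$. The range of $\mathcal D$ contains $(\Delta\mathbb R[t])^4$, which proves the claim.

Suppose the spectrum of $J_0$ had infinitely many points in a compact subset of $(-\infty,0)$. Then it would meet infinitely many orbits of multiplication by $Q$. Any finite number of these orbits have disjoint $Q$-invariant neighbourhoods. Their indicator functions give nonzero, mutually orthogonal projections $\chi(J_0)$, contradicting the claim.

So the negative spectrum consists of isolated eigenvalues, each of multiplicity at most two. Hence $\Sigma=\{0\}$, and every self-adjoint extension of $L_j=E_j-q^jJ_j$ has essential spectrum $\{E_j\}$. Its spectrum is then countable, so it has an orthonormal basis of eigenvectors. ∎
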